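\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\eps{\varepsilon}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Rup}{\mathcal{R}^P_{\rm upper}}
\newcommand{\Rlow}{\mathcal{R}^P_{\rm lower}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proofstep}[1]{\par\medskip\textit{#1.}\enspace\ignorespaces}

\title[Large deviations for $k$-nary systems: a short proof]{A short proof of pathwise large deviation bounds for pure jump $k$-nary particle systems}
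\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sun's large deviation bounds for Kolokoltsov's $k$-nary interacting particle systems. One union bound and the Arzel\`a--Ascoli theorem give both the upper bound and the law of large numbers behind the lower bound. Examples show that the original statement is false in its full generality, so we prove it with two corrections. The kernel is assumed continuous in the reactants. The lower bound is proved for tilts that are continuous with a unique solution, and for measurable tilts at minimal solutions. For several classes of kernels, the second correction excludes no path.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the main theorem of Sun~\cite[Theorem~4]{sun} on the large deviations of the particle systems of Kolokoltsov~\cite{kolo}. All references to~\cite{sun}, including the corrections, are to its arXiv version.

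\subsection{The particle system}
Finitely many particles have states in a space $X$. Each group $\bfx$ of $\ell\le k$ particles is replaced by a group $\bfy$ of at most $k$ particles at rate $h^{\ell-1}P(t,\bfx,\diff\bfy)$. The measure $\mu^h_t$ gives mass $h$ to each particle present at time $t\in[0,T]$, and $h\to0$. Boltzmann collisions, Smoluchowski coagulation and Becker--D\"oring reactions are of this form.

\subsection{The hydrodynamic equation and its tilts}
A path of measures $\pi$ determines a measure $\cK[\pi]$ on reactions $(t,\bfx,\bfy)\in[0,T]\times\cJ$ by the law of mass action. When the rates are multiplied by $\eta(t,\bfx,\bfy)\ge0$, the hydrodynamic equation is
\begin{equation}\label{eq}
\pi_t=\pi_0+\int_{(0,t]\times\cJ}(\delta^+_\bfy-\delta^+_\bfx)\,\eta\diff\cK[\pi],\qquad 0\le t\le T,
\end{equation}
where $\delta^+_\bfx=\sum_i\delta_{x_i}$. The cost of this change of rates is
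\[
J(\pi,\eta)=\la\phi(\eta),\cK[\pi]\ra,\qquad \phi(u)=u\log u-u+1.
\]
Sun's theorem asserts that, for closed sets $\cC$ and open sets $\cO$ of paths,
\begin{align}
\limsup_{h\to0}h\log\P(\mu^h\in\cC)&\le-\inf_{\pi\in\cC}\big\{I_0(\pi_0)+\Rup(\pi)\big\},\label{UB}\\
\liminf_{h\to0}h\log\P(\mu^h\in\cO)&\ge-\inf_{\pi\in\cO\cap H_0^P}\big\{I_0(\pi_0)+\Rlow(\pi)\big\}.\label{LB}
\end{align}
Here $I_0$ is the cost of the initial state and $\Rup$ is a variational rate function. The set $H_0^P$ consists of the paths solving~\eqref{eq} for some bounded $\eta$, and $\Rlow(\pi)$ is the infimum of $J(\pi,\eta)$ over those $\eta$.

\subsection{Main contributions}
The statement cannot be proved exactly as it stands, for two reasons.

First, \cite{sun} allows kernels that are only measurable, and~\eqref{UB} then fails for both kinds of initial data (Example~\ref{ex1}). We assume that $P$ is continuous in $\bfx$, which is no restriction if $X$ is discrete. With this one addition we prove~\eqref{UB} in full.

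Second, the proof of~\eqref{LB} in~\cite{sun} identifies the limit of the tilted system with the prescribed solution of~\eqref{eq}. That equation may have several solutions, and~\eqref{LB} can fail even for continuous kernels (Examples~\ref{ex2} and~\ref{ex3}). We prove the lower bound when $\eta$ is continuous and the solution is unique. We then remove both conditions for \emph{minimal} solutions, in which every particle descends from the initial ones through finitely many reactions. Every solution with a time-integrable second moment is minimal, and no lower moment suffices for~\eqref{LB}. Corollary~\ref{cor} gives classes of models for which~\eqref{LB} holds unchanged. We do not claim that minimality is necessary.

The main simplification is Proposition~\ref{select}. An event of probability about $e^{-a/h}$ contains an outcome on which finitely many prescribed exponential martingales are all at most about $e^{a/h}$. We select such outcomes and pass to the limit along them. This replaces the exponential tightness argument, the superexponential estimate and the minimax lemma in~\cite{sun}. The two growth conditions of~\cite{sun} are treated together, and no martingale measures are needed. The proof of the bounds occupies Sections~\ref{sec:limit} and~\ref{sec:ldp} and uses no result of~\cite{sun}.

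Several ingredients come from earlier work. Exponential martingales are used as in Kipnis, Olla and Varadhan~\cite{kov} and L\'eonard~\cite{leonard}. The time-dependent exponent in Lemma~\ref{moment} is the one in~\cite[Lemma~5]{sun}. Basile, Benedetto, Bertini and Orrieri~\cite{bbbo} deduce the tilted law of large numbers from the upper bound, as we do. They and Heydecker~\cite{heydecker} prove restricted lower bounds for Kac-type models by approximation with bounded rates. Heydecker also shows that the expected lower bound fails at the energy-increasing solutions of Lu and Wennberg~\cite{lw}.

Shi and Sun~\cite{shisun} treat gelling coagulation, with a lower bound for continuous tilts having a unique solution; Proposition~\ref{tilt} is of that kind. The reduction of random initial data to deterministic data is a known mixture argument, see~\cite{pr,bbbc}. Our minimal solutions and the second moment criterion adapt the method of Norris~\cite{norris} for Smoluchowski's equation, and the iteration is a form of Wild's expansion~\cite{wild}.

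\subsection*{Outline of the paper}
Section~\ref{sec:process} defines the process. Section~\ref{sec:main} contains the statements, examples and counterexamples. Section~\ref{sec:limit} proves the selection principle, and Section~\ref{sec:ldp} derives the two bounds. Section~\ref{sec:min} proves the criteria for minimality. Appendix~\ref{sec:app} proves the entropy formula for $\Rup$.

\section{The measure-valued Markov process}\label{sec:process}

\subsection{Basic notation}
Let $X$ be a Polish space and let $E:X\to[0,\infty)$, the \emph{energy}, be continuous with compact sublevel sets. The space $\cM^+(X)$ of finite measures has the weak topology. A \emph{path} is a c\`adl\`ag map $[0,T]\to\cM^+(X)$, and the space of paths has the Skorokhod topology. A path has \emph{bounded energy} if $\sup_t\la1+E,\pi_t\ra<\infty$. We write $\|\cdot\|$ for the total variation norm and $C$ for constants that may change from line to line.

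The jump space $\cJ$ consists of the pairs $(\bfx,\bfy)$ of unordered tuples in $X$ with $1\le|\bfx|\le k$ and $0\le|\bfy|\le k$. For a function $f$ on $X$, possibly depending on time, set
\[
f^\oplus(\bfx)=\sum_if(x_i),\qquad f^\otimes(\bfx)=\prod_if(x_i),\qquad Lf(\bfx,\bfy)=f^\oplus(\bfy)-f^\oplus(\bfx).
\]
Let $C_b^{1,0}$ be the set of functions $g$ on $[0,T]\times X$ such that $g$ and $\partial_tg$ are bounded and continuous, and put
\[
A(\pi,g)=\la g_T,\pi_T\ra-\la g_0,\pi_0\ra-\int_0^T\la\partial_tg_t,\pi_t\ra\diff t .
\]
For a path $\pi$ and a finite measure $Q$ on $(0,T]\times\cJ$, the identity $\pi_t=\pi_0+\int_{(0,t]\times\cJ}(\delta^+_\bfy-\delta^+_\bfx)\diff Q$ holds for all $t$ if and only if
\begin{equation}\label{weak}
A(\pi,g)=\la Lg,Q\ra\qquad\text{for all }g\in C_b^{1,0}.
\end{equation}
One direction is Fubini's theorem. For the other, take $g_s(x)=\chi(s)f(x)$ and let $\chi$ decrease to $\mathbf 1_{[0,t]}$.

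\subsection{The dynamics}

\begin{assumption}[Kernel]\label{a1}
The kernel $P(t,\bfx,\diff\bfy)$ is measurable, and its total mass satisfies $P(t,\bfx)\le C(1+E)^\otimes(\bfx)$. It is carried by reactions with $LE\le0$. Either it is also carried by reactions with $|\bfy|\le|\bfx|$, or $\eps_0:=\inf E>0$.
\end{assumption}

Put $W=1+E$ in the first case and $W=(1+1/\eps_0)E$ otherwise. Then $1+E\le W\le C(1+E)$, and $LW\le0$ for all reactions.

For $\mu\in\cM^+(X)$, define a measure on $\cJ$ by
\[
\la F,K_t[\mu]\ra=\sum_{\ell=1}^k\frac1{\ell!}\int_{X^\ell}\mu^{\otimes\ell}(\diff\bfx)\int F(\bfx,\bfy)P(t,\bfx,\diff\bfy).
\]
If $\mu=h\sum_i\delta_{z_i}$, define $K^h_t[\mu]\le K_t[\mu]$ by keeping only the tuples of distinct indices. For a path, write $\cK[\pi]=\diff t\,K_t[\pi_t]$ and $\cK^h[\pi]=\diff t\,K^h_t[\pi_t]$.

In state $\mu$ at time $t$, reactions occur with intensity $h^{-1}K^h_t[\mu]$, and the reaction $(\bfx,\bfy)$ adds $h(\delta^+_\bfy-\delta^+_\bfx)$ to $\mu$. The quantity $\la W,\mu^h_t\ra$ does not increase. So, given the initial state, the particles are bounded in number, they stay in a compact set, and the total jump rate is bounded. Let $Q^h$ give mass $h$ to each reaction $(t,\bfx,\bfy)$ that occurs. Then $(\mu^h,Q^h)$ satisfies~\eqref{weak}.

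We use the classical change of intensity for marked point processes with bounded rates~\cite[Chapter~VIII]{bremaud}. If $\eta\ge0$ is bounded and measurable, the system with kernel $\eta P$ and the same initial state has a law $\P^\eta$ with
\begin{equation}\label{girsanov}
\frac{\diff\P^\eta}{\diff\P}=\exp\Big\{h^{-1}\Big(\la\log\eta,Q^h\ra-\la\eta-1,\cK^h[\mu^h]\ra\Big)\Big\},
\end{equation}
where $e^{-\infty}=0$. Under $\P^\eta$ the compensator of $Q^h$ is $\eta\,\cK^h[\mu^h]$. Hence the relative entropy is given by
\begin{equation}\label{entropy}
hH(\P^\eta|\P)=\E^\eta\la\phi(\eta),\cK^h[\mu^h]\ra .
\end{equation}

\section{Main results}\label{sec:main}

Assumptions~\ref{a1}--\ref{a3} are hypotheses of~\cite[Theorem~4]{sun}. Assumption~\ref{a4} is the added one.

\begin{assumption}[Growth]\label{a2}
One of the following holds.
\begin{itemize}
\item[$(\otimes)$] For each $t$, $P(t,\bfx)/(1+E)^\otimes(\bfx)\to0$ as $E^\oplus(\bfx)\to\infty$. We then set $\beta=1$.
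\item[$(\oplus)$] $P(t,\bfx)\le C(1+E)^\oplus(\bfx)$, and for some $\beta>1$ and $\lambda_0<\infty$,
\[
\int\big(e^{|L(1+E^\beta)|}-1\big)P(t,\bfx,\diff\bfy)\le\lambda_0(1+E^\beta)^\oplus(\bfx).
\]
If the initial data are chaotic, all reactions also satisfy $|\bfy|\le|\bfx|$.
\end{itemize}
\end{assumption}

\begin{assumption}[Initial data]\label{a3}
One of the following holds.
\begin{itemize}
\item \emph{Deterministic:} $\mu_0^h\to\nu$ weakly and $\sup_h\la1+E^\beta,\mu_0^h\ra<\infty$. The function $I_0$ is zero at $\nu$ and infinite elsewhere.
\item \emph{Chaotic:} there are $1/h\in\N$ independent particles of law $\nu$, and for some $\alpha>0$ both $e^{\alpha(1+E)^k}$ and $e^{\alpha(1+E^\beta)}$ are $\nu$-integrable. The function $I_0$ is the relative entropy $H(\cdot|\nu)$.
\end{itemize}
\end{assumption}

\begin{assumption}[Continuity]\label{a4}
For each $t$, the map $\bfx\mapsto P(t,\bfx,\cdot)$ is weakly continuous.
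\end{assumption}

\subsection{Tilted solutions and minimal solutions}
A \emph{tilt} is a bounded measurable function $\eta\ge0$ on $[0,T]\times\cJ$. We call a function on this space \emph{continuous} if it is measurable and is continuous in $(\bfx,\bfy)$ for each $t$. A \emph{solution} is a pair $(\pi,\eta)$, formed by a path of bounded energy and a tilt, that satisfies~\eqref{eq}. Its \emph{flux} is the finite measure $\eta\,\cK[\pi]$.

Given $\eta$, define the gain term and the loss rate by
\begin{align*}
G_t[\mu]&=\int_\cJ\delta^+_\bfy\,\eta(t,\bfx,\bfy)\,K_t[\mu](\diff\bfx\diff\bfy),\\
\lambda_t[\mu](x)&=\sum_{\ell=1}^k\frac1{(\ell-1)!}\int(\eta P)(t,\{x,x_2,\dots,x_\ell\})\,\mu(\diff x_2)\cdots\mu(\diff x_\ell).
\end{align*}
Both increase with $\mu$ and with $\eta$. Equation~\eqref{eq} is the integrated form of $\dot\pi=G[\pi]-\lambda[\pi]\pi$.

\begin{defi}
A solution $(\pi,\eta)$ is \emph{minimal} if $\rho=\pi$ is the only measurable family of measures with $0\le\rho_t\le\pi_t$ and
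\begin{equation}\label{min}
\rho_t=\pi_0+\int_0^t\big(G_s[\rho_s]-\lambda_s[\pi_s]\rho_s\big)\diff s,\qquad0\le t\le T.
\end{equation}
\end{defi}

\begin{prop}[Criteria for minimality]\label{criteria}
Under Assumption~\ref{a1}, a solution $(\pi,\eta)$ is minimal in each of the following cases.
\begin{enumerate}
\item[(a)] $\int_0^T\la E^2,\pi_t\ra\diff t<\infty$.
\item[(b)] $P(t,\bfx)$ is bounded, or each reaction has at most one product.
\item[(c)] $\la E^2,\pi_0\ra<\infty$, $P(t,\bfx)\le C(1+E)^\oplus(\bfx)$, and for some $\beta>1$,
\[
\int|L(E^\beta)|\,P(t,\bfx,\diff\bfy)\le C(1+E^\beta)^\oplus(\bfx).
\]
\end{enumerate}
\end{prop}

\subsection{Large deviation bounds}
For a path of bounded energy, set
\[
\Rup(\pi)=\sup_{g\in C_b^{1,0}}\big\{A(\pi,g)-\la e^{Lg}-1,\cK[\pi]\ra\big\}.
\]
For other paths set $\Rup=\infty$; this choice can only strengthen~\eqref{UB}. Let $H_0^P$ be the set of $\pi$ such that $(\pi,\eta)$ is a solution for some $\eta$, and let $\Rlow(\pi)=\inf_\eta J(\pi,\eta)$ over these tilts. Requiring bounded energy loses nothing: by Lemma~\ref{moment} below, no lower bound with a finite rate can hold at any other path.

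\begin{theorem}[Large deviations]\label{main}
Suppose that Assumptions~\ref{a1}--\ref{a4} hold. Then~\eqref{UB} holds for every closed set $\cC$. For every open set $\cO$,
\begin{equation}\label{local}
\liminf_{h\to0}h\log\P(\mu^h\in\cO)\ge-I_0(\pi_0)-J(\pi,\eta)
\end{equation}
for each solution $(\pi,\eta)$ with $\pi\in\cO$ that satisfies one of the following:
\begin{enumerate}
\item[(i)] $\eta$ is continuous, and $\pi$ is the only solution with this tilt and initial value;
\item[(ii)] $(\pi,\eta)$ is minimal.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Under the same assumptions, \eqref{LB} holds when the infimum is restricted to paths with $\int_0^T\la E^2,\pi_t\ra\diff t<\infty$. It holds with no restriction in each of these cases:
\begin{enumerate}
\item $(\oplus)$ holds and the data are chaotic;
\item $(\oplus)$ holds and the data are deterministic with $\la E^2,\nu\ra<\infty$, as when $\beta\ge2$;
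\item $P(t,\bfx)$ is bounded, or each reaction has at most one product.
\end{enumerate}
\end{corollary}

The two rate functions are related by the formula of~\cite{leonard} and~\cite[Theorem~5]{sun}. It is not needed for Theorem~\ref{main}.

\begin{theorem}[Entropy formula]\label{dual}
Under Assumption~\ref{a1}, for a path $\pi$ of bounded energy, $\Rup(\pi)$ is the minimum of $J(\pi,\eta)$ over all nonnegative $\eta\in L^1(\cK[\pi])$ satisfying~\eqref{eq}, with $\min\emptyset=\infty$.
\end{theorem}

\subsection{Examples}
For \emph{Smoluchowski coagulation} under our assumptions, case~(3) of Corollary~\ref{cor} gives~\eqref{LB} on all of $H_0^P$, including paths that lose mass by gelation. For \emph{Boltzmann collisions} with a continuous kernel of type $(\oplus)$ and $E(z)=|z|^2$, it holds for chaotic data and for deterministic data with a finite fourth moment.

In the \emph{Becker--D\"oring model}, $E(i)=i$ for $i\ge1$, and the reactions $\{i,1\}\rightleftharpoons\{i+1\}$ have rates $o(i)$. Since $|L(E^2)|=2i$, Proposition~\ref{criteria}(c) applies to every solution started from monomers. We thus recover~\cite[Corollary~3]{sun}.

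\subsection{Counterexamples}
In all three examples, $T=1$ and the hypotheses of~\cite[Theorem~4]{sun} hold.

\begin{example}[The upper bound fails for measurable kernels]\label{ex1}
Take $X=[0,1]$ and $E=1$. Particles at $0$ disappear at rate one, and all others are inert. Start with $1/h$ particles at the point $h$, so that $\nu=\delta_0$. The constant paths $\delta_x$, $x\in X$, form a closed set of probability one. On this set the infimum of $I_0+\Rup$ is $1$, which contradicts~\eqref{UB}.

Chaotic data do not help. Take $X=\{*\}\cup[0,1]\cup[2,3]$, with $*$ isolated, $E=1$ and $\nu=\delta_*$. Choose distinct points $b_{m,i}\in[2,3]$ for $m\ge1$ and $0\le i\le m$. The reactions, each of rate one, are
\[
\{*,*\}\to\{u,u\},\qquad\{u,u\}\to\{b_{m,0}\},\qquad\{b_{m,i},*\}\to\{b_{m,i+1},b_{m,i+1}\}\quad(i<m).
\]
In the first, $u$ is uniform on $[0,1]$. The second needs two equal states in $[0,1]$ and picks $m$ with probability $2^{-m}$. Both $(\otimes)$ and $(\oplus)$ hold.

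Suppose $I_0(\pi_0)+\Rup(\pi)<\infty$. By Theorem~\ref{dual}, $\pi$ solves~\eqref{eq} with an integrable $\eta$, so no $\pi_t$ has an atom in $[0,1]$. The second reaction therefore has no flux. By induction on $i$, no $b_{m,i}$ is ever charged. The rate is thus infinite on the closed set $\cC=\{\pi:\pi_1([2,3])\ge1/4\}$.

Now let $N=1/h=2^{m+2}$ and consider this history of $n=2^m+1$ reactions. The first reaction occurs once, and the second produces $b_{m,0}$. Then, for $i=0,\dots,m-1$ in turn, all $2^i$ particles at $b_{m,i}$ react. The resulting path lies in $\cC$. The first two rates have product at least $N^{-2}$. Each later rate is at least $j/2$ when $j$ particles remain at $b_{m,i}$. The total rate never exceeds $N$. Hence
\[
\P(\mu^h\in\cC)\ge e^{-N}\,\frac{N^{-2}2^{-n}}{n!}\prod_{i<m}(2^i)!\ge e^{-CN},
\]
because $(2^m-1)!/\prod_{i<m}(2^i)!=\prod_{i<m}\binom{2^{i+1}-1}{2^i}\le4^{2^m}$. This contradicts~\eqref{UB}.
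\end{example}

\begin{example}[The lower bound fails under $(\otimes)$]\label{ex2}
Take $X=\{0,1,2,\dots\}$ and $E(n)=2^n$, with reactions $\{n\}\to\{n-1,n-1\}$ at rate $n^2$. Start from $\mu_0^h=\delta_0$, which is both deterministic and chaotic. The particle system never moves.

Let $Z$ be the pure death process with rates $n^2$ started from infinity, which exists because $\sum n^{-2}<\infty$. By its forward equation,
\[
\pi_t=\delta_0+\sum_{n\ge0}2^{-n}\,\P(Z_t=n)\,\delta_n
\]
is a solution with $\eta=1$, energy at most $2$ and cost zero. It lies in the open set $\{\pi:\pi_1(X)>1\}$, which has probability zero. This is the classical nonuniqueness of fragmentation equations~\cite{ab}, used as the Lu--Wennberg solutions are used in~\cite{heydecker}.
\end{example}

\begin{example}[The lower bound fails under $(\oplus)$ with $\beta<2$]\label{ex3}
We use the instantaneous spread of epidemics with heavy-tailed contact rates, see~\cite{bbpv}. Fix $\gamma\in(\beta,2)$. Take $X=[1,\infty)\times\{0,1\}$ and $E(x,i)=x$, with reactions
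\[
\{(x,0),(y,1)\}\to\{(x,1),(y,1)\}\quad\text{at rate }x+y.
\]
Condition $(\oplus)$ holds because $L(1+E^\beta)=0$. Let $m(\diff x)=\gamma x^{-1-\gamma}\diff x$, and take deterministic data with all marks zero and limit $\nu=m\otimes\delta_0$. Again the system never moves.

Put $p=\gamma/(2-\gamma)$ and $u_t(x)=1-\exp(-t^p-xt^{p+1})$. Let $\pi_t$ have first marginal $m$ and give mark $1$ to a fraction $u_t(x)$ of the particles at $x$. We have $u_t\ge t^p/2$, and $u_t(y)\ge1/2$ for $y\ge t^{-p-1}$. Since $(p+1)(\gamma-1)=p-1$, there are constants $c,c'>0$ with
\[
\int(x+y)u_t(y)\,m(\diff y)\ge c\,(xt^p+t^{p-1})\ge c'\,\frac{\partial_tu_t(x)}{1-u_t(x)} .
\]
So $\pi$ solves~\eqref{eq} with a tilt bounded by $1/c'$, and its cost is finite. It lies in the open set of paths that charge mark $1$ at time $1$, which has probability zero. All moments of $\pi_t$ of order less than $\gamma$ are finite and constant in time.
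\end{example}

Thus cases (1) and (2) of Corollary~\ref{cor}, with Examples~\ref{ex2} and~\ref{ex3}, decide whether~\eqref{LB} holds in general for each choice of growth condition, exponent $\beta$ and type of initial data.

\section{A priori bounds and passing to the limit}\label{sec:limit}

Assumptions~\ref{a1}--\ref{a4} are in force in this section and the next. Under $(\otimes)$ put $V=W$ and $\lambda_0=0$. Under $(\oplus)$ put $V=1+E^\beta$. In both cases $P(t,\bfx)/V^\otimes(\bfx)$ is bounded, and for each $t$ it tends to zero as $E^\oplus(\bfx)\to\infty$. Also,
\begin{equation}\label{lyap}
\la e^{(LV)_+}-1,K_t[\mu]\ra\le\lambda_0\,e^{\|\mu\|}\la V,\mu\ra .
\end{equation}
The set $\cM_R=\{\mu:\la V,\mu\ra\le R\}$ is compact by Prokhorov's theorem, and $\|K_t[\mu]\|\le Ce^R$ on it. We give it the bounded Lipschitz metric, which is dominated by total variation.

\begin{lemma}[Moments]\label{moment}
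For every $a>0$ there is $R$ such that, for all $h$,
\[
\P(\mu^h_t\notin\cM_R\text{ for some }t)\le e^{-a/h}.
\]
\end{lemma}

\begin{proof}
There is a constant $b$ with $\lambda_0e^{\|\mu^h_t\|}\le b$ for all $h$ and $t$. Indeed, under $(\oplus)$ the mass is at most $\sup_h\la W,\mu_0^h\ra$ for deterministic data and at most $1$ for chaotic data. Put
\[
Y_t=\exp\{h^{-1}\theta e^{-bt}\la V,\mu^h_t\ra\},
\]
with $\theta\in(0,1]$ so small that $\E Y_0\le e^{C/h}$. This is possible by Assumption~\ref{a3}. By~\eqref{lyap} and the inequality $e^{cu}-1\le c(e^u-1)$ for $0\le c\le1$, the drift of $Y$ is nonpositive. So $Y$ is a positive supermartingale. Its maximal inequality bounds the probability by $\exp\{(C-\theta e^{-bT}R)/h\}$.
\end{proof}

\begin{lemma}[Convergence of rates]\label{rates}
Let $\pi^n,\pi$ be paths in $\cM_R$ with $\pi^n_t\to\pi_t$ for each $t$. For every bounded continuous $F$,
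\[
\la F,\cK[\pi^n]\ra\to\la F,\cK[\pi]\ra .
\]
The same holds with $\cK^{h_n}[\pi^n]$ on the left if $\pi^n$ is a particle path at scale $h_n\to0$. If $\|\pi^n_t-\pi_t\|\to0$ for each $t$, then $\|\cK[\pi^n]-\cK[\pi]\|\to0$.
\end{lemma}

\begin{proof}
By dominated convergence we may fix $t$. Given $\eps>0$, choose a continuous compactly supported function $0\le\chi(\bfx)\le1$ with $(1-\chi)P(t,\cdot)\le\eps V^\otimes$. Inserting $\chi$ changes each rate measure by at most $\eps e^R$ in norm. The functions $\chi(\bfx)P(t,\bfx)$ and $\chi(\bfx)\int F\,P(t,\bfx,\diff\bfy)$ are bounded and continuous. The measures $(\pi^n_t)^{\otimes\ell}$ converge weakly, and they converge in norm if $\pi^n_t$ does. Finally, the tuples with a repeated index have mass at most $\binom\ell2h_nR^{\ell-1}$. All three claims follow.
\end{proof}

\begin{prop}[Selection of trajectories]\label{select}
Let $0\le a<\infty$, and let $B_h$ be events with $\limsup_{h\to0}h\log\P(B_h)\ge-a$. There are $R$, a sequence $h_n\to0$ and outcomes in $B_{h_n}$ whose paths stay in $\cM_R$ and converge uniformly to a continuous path $\pi$ with
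\[
I_0(\pi_0)+\Rup(\pi)\le a .
\]
\end{prop}

\begin{proof}
Take $R$ from Lemma~\ref{moment} with $a+1$ in place of $a$.

\proofstep{A countable list of tests}
Let $g\in C_b^{1,0}$. Let $f=0$ for deterministic data, and let $f\in C_b(X)$ with $\la e^f,\nu\ra=1$ for chaotic data. Put
\[
\Phi_{f,g}(\pi)=\la f,\pi_0\ra+A(\pi,g)-\la e^{Lg}-1,\cK[\pi]\ra,
\]
and define $\Phi^h_{f,g}$ in the same way with $\cK^h$. By Lemma~\ref{rates}, the sets $\{\Phi_{f,g}>a\}$ are open in the separable metric space $C([0,T],\cM_R)$. Countably many of them therefore have the same union as all of them.

List the random variables $\Phi^h_{f,g}(\mu^h)$ for these countably many pairs. Add the variables
\begin{equation}\label{count}
j\,Q^h((s,t]\times\cJ)-(e^j-1)\,\cK^h[\mu^h]((s,t]\times\cJ),
\end{equation}
where $j\in\N$ and $s<t$ are rational multiples of $T$ in $[0,T]$. Call the whole list $Z^h_1,Z^h_2,\dots$. By~\eqref{weak} and~\eqref{girsanov}, $\E e^{Z^h_i/h}=1$ for every $i$.

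\proofstep{The union bound}
Fix $n$. The probability that $\mu^h$ leaves $\cM_R$, or that $Z^h_i>a+1/n$ for some $i\le n$, is at most
\[
(n+1)\,e^{-(a+1/n)/h}.
\]
This is less than $\P(B_h)$ for some $h=h_n<1/n$. Choose an outcome in $B_{h_n}$ for which neither happens, and let $\mu^n$ be its path.

\proofstep{The limit}
Each reaction moves $\mu^n$ by at most $2kh_n$ in norm. The bounds on~\eqref{count} thus give, for the same $s<t$,
\[
\limsup_{n}\sup_{s\le u\le t}\|\mu^n_u-\mu^n_s\|\le2k\inf_{j\ge1}\frac{a+Ce^{R+j}(t-s)}{j}.
\]
The right side tends to zero with $t-s$. Since $\cM_R$ is compact, a subsequence converges at all rational multiples of $T$. As in the Arzel\`a--Ascoli theorem, the displayed bound makes this subsequence converge uniformly to some $\pi\in C([0,T],\cM_R)$.

By Lemma~\ref{rates}, $\Phi_{f,g}(\pi)\le a$ for the listed pairs, and hence for all pairs. For deterministic data, $\pi_0=\nu$. For chaotic data, $\pi_0$ is a probability and $\sup_f\la f,\pi_0\ra=H(\pi_0|\nu)$ by the Donsker--Varadhan formula~\cite[Lemma~6.2.13]{dz}. Taking the supremum over $f$ and $g$ finishes the proof.
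\end{proof}

\section{Proofs of the large deviation bounds}\label{sec:ldp}

\begin{proof}[Proof of Theorem~\ref{main}: upper bound]
If the left side of~\eqref{UB} equals $-a>-\infty$, apply Proposition~\ref{select} to $B_h=\{\mu^h\in\cC\}$. The limit path belongs to $\cC$ and has rate at most $a$.
\end{proof}

For the lower bound we first take deterministic data.

\begin{prop}[Continuous tilts]\label{tilt}
Let the data be deterministic and let $\zeta$ be a continuous tilt. There is a solution $(\sigma,\zeta)$ with $\sigma_0=\nu$. If it is unique, then for every open $\cO\ni\sigma$,
\[
\liminf_{h\to0}h\log\P(\mu^h\in\cO)\ge-J(\sigma,\zeta).
\]
\end{prop}

\begin{proof}
The kernel $\zeta P$ satisfies our assumptions, so Proposition~\ref{select} applies under $\P^\zeta$. With $a=0$, it gives a limit path with $\sigma_0=\nu$ and
\[
A(\sigma,g)\le\la e^{Lg}-1,\zeta\cK[\sigma]\ra\qquad\text{for all }g.
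\]
Replacing $g$ by $\pm\eps g$ and letting $\eps\to0$ gives~\eqref{weak} with $Q=\zeta\cK[\sigma]$. So every such limit path is a solution. Taking $B_h$ to be the sure event proves existence.

Suppose that $\sigma$ is unique. Put $J^h=\la\phi(\zeta),\cK^h[\mu^h]\ra$ and, for $\eps>0$,
\[
B_h=\{\mu^h\notin\cO\}\cup\{|J^h-J(\sigma,\zeta)|>\eps\}.
\]
Then $\P^\zeta(B_h)\to0$. Otherwise we could select outcomes in these events whose paths stay in some $\cM_R$ and converge uniformly to $\sigma$. This is impossible, because $\cO$ is open and Lemma~\ref{rates} gives $J^{h_n}\to J(\sigma,\zeta)$.

The variables $J^h$ are uniformly bounded, since $\la W,\mu^h_t\ra\le\la W,\mu^h_0\ra\le C$. So~\eqref{entropy} gives $hH(\P^\zeta|\P)\to J(\sigma,\zeta)$. Now apply the entropy inequality
\[
\P^\zeta(B)\log\frac1{\P(B)}\le H(\P^\zeta|\P)+\log2
\]
to $B=\{\mu^h\in\cO\}$, for which $\P^\zeta(B)\to1$.
\end{proof}

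\begin{prop}[Approximation]\label{approx}
Let the data be deterministic and let $(\pi,\eta)$ be minimal with $\pi_0=\nu$. There are continuous tilts $\zeta_j$, each with a unique solution $\sigma^j$ from $\nu$, such that $\sup_t\|\sigma^j_t-\pi_t\|\to0$ and $J(\sigma^j,\zeta_j)\to J(\pi,\eta)$.
\end{prop}

\begin{proof}
All solutions below start from $\nu$. Write $\|\cdot\|_t$ for total variation on $[0,t]\times\cJ$. Two solutions with fluxes $Q,Q'$ satisfy
\begin{equation}\label{tv}
\|\sigma_t-\sigma'_t\|\le2k\|Q-Q'\|_t .
\end{equation}
Let $M=\sup\eta$. Call a tilt \emph{local} if it is at most $M$ and vanishes for large $E^\oplus(\bfx)$. The flux of a solution $\sigma$ with a local tilt is carried by a compact set, so~\eqref{eq} may be integrated against $W$ and $V$. This gives $\|\sigma_t\|\le\la W,\nu\ra$. Then~\eqref{lyap} and Gr\"onwall's lemma show that all such solutions stay in one set $\cM_R$.

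\proofstep{Step 1: the flux $\eta\,\cK[\pi]$ is a limit in norm of fluxes with local tilts}
Let $\lambda_t=\lambda_t[\pi_t]$, so that $0\le\lambda_t\le CW$. Given nonnegative measures $G_s$ with $\int_0^T\|G_s\|\diff s<\infty$, the linear equation $\dot\rho=G-\lambda\rho$, $\rho_0=\nu$, has the solution
\[
S(G)_t=e^{-\int_0^t\lambda_u\diff u}\,\nu+\int_0^te^{-\int_s^t\lambda_u\diff u}\,G_s\diff s .
\]
It is the only solution of bounded mass, by Gr\"onwall's lemma on each sublevel set of $E$. In particular $\pi=S(G[\pi])$.

Let $G^n,\lambda^n$ be the gain term and loss rate for $\eta_n=\eta\mathbf 1_{\{E^\oplus(\bfx)\le n\}}$, and define
\[
\rho^0=0,\qquad\rho^{n+1}=S(G^n[\rho^n]).
\]
By induction, $\rho^n\le\rho^{n+1}\le\pi$. By monotone convergence the limit solves~\eqref{min}, so it equals $\pi$. Thus $Q^n:=\eta_n\cK[\rho^n]$ increases to $\eta\,\cK[\pi]$, and converges to it in norm.

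It remains to see that $Q^n$ is the flux of a solution. The path it drives is
\[
\pi^n_t=\nu+\int_0^t\big(G^n_s[\rho^n_s]-\lambda^n_s[\rho^n_s]\rho^n_s\big)\diff s .
\]
Since $\lambda^n[\rho^n]\rho^n\le\lambda\rho^{n+1}$, we have $\pi^n\ge\rho^{n+1}\ge\rho^n\ge0$. The path $\pi^n$ has bounded energy because $Q^n$ is carried by a compact set. Moreover $Q^n\le\eta_n\cK[\pi^n]$. Hence $Q^n=\tilde\eta_n\cK[\pi^n]$ for a local tilt $\tilde\eta_n\le\eta_n$.

\proofstep{Step 2: the local tilts can be taken continuous}
Fix $n$. Choose continuous tilts $\zeta_j\le M$, vanishing for $E^\oplus(\bfx)\ge n+1$, that converge to $\tilde\eta_n$ in $L^1(\cK[\pi^n])$. Proposition~\ref{tilt} provides solutions $(\sigma^j,\zeta_j)$. The total rates $(\zeta_jP)(t,\bfx)$ and the masses $\|\sigma^j_t\|$ are bounded uniformly in $j$. By~\eqref{tv}, the function $d_j(t)=\|\zeta_j\cK[\sigma^j]-Q^n\|_t$ satisfies
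\begin{align*}
d_j(t)&\le\|\zeta_j-\tilde\eta_n\|_{L^1(\cK[\pi^n])}+C_n\int_0^t\|\sigma^j_s-\pi^n_s\|\diff s\\
&\le\|\zeta_j-\tilde\eta_n\|_{L^1(\cK[\pi^n])}+2kC_n\int_0^td_j(s)\diff s .
\end{align*}
So $d_j(T)\to0$. The same estimate for two solutions with tilt $\zeta_j$ shows that $\sigma^j$ is unique.

\proofstep{Step 3: the costs converge}
By Steps~1 and~2 there are continuous local tilts $\zeta_j$, with unique solutions $\sigma^j$, such that $\zeta_j\cK[\sigma^j]\to\eta\,\cK[\pi]$ in norm. Then $\sup_t\|\sigma^j_t-\pi_t\|\to0$ by~\eqref{tv}, and $\cK[\sigma^j]\to\cK[\pi]$ in norm by Lemma~\ref{rates}. Therefore
\[
\|\zeta_j-\eta\|_{L^1(\cK[\pi])}\le\|\zeta_j\cK[\sigma^j]-\eta\,\cK[\pi]\|+M\|\cK[\sigma^j]-\cK[\pi]\|\to0 .
\]
Since $\phi$ is uniformly continuous on $[0,M]$, we get $J(\sigma^j,\zeta_j)\to J(\pi,\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}: lower bound]
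We may assume that $a:=I_0(\pi_0)<\infty$. For deterministic data, case~(i) is Proposition~\ref{tilt}. Case~(ii) follows by applying that proposition to the pairs $(\sigma^j,\zeta_j)$ of Proposition~\ref{approx}.

Let the data be chaotic, and take $R$ from Lemma~\ref{moment} with $a+1$ in place of $a$. For each open ball $U$ centred at $\pi_0$, Sanov's theorem~\cite[Theorem~6.2.10]{dz} gives $\liminf h\log\P(\mu^h_0\in U)\ge-a$. By the choice of $R$, we may replace $U$ by $U\cap\cM_R$. So, for balls $U_h$ shrinking to $\pi_0$ slowly enough,
\[
\liminf_{h\to0}h\log\P(\mu^h_0\in U_h\cap\cM_R)\ge-a .
\]
Write $\P_\xi$ for the law started from $\xi$. Among the $1/h$-particle states in $U_h\cap\cM_R$, choose $\xi^h$ that minimizes $\P_\xi(\mu^h\in\cO)$ up to an error $e^{-1/h^2}$. Then
\[
\P(\mu^h\in\cO)\ge\P(\mu^h_0\in U_h\cap\cM_R)\,\big(\P_{\xi^h}(\mu^h\in\cO)-e^{-1/h^2}\big).
\]
The states $\xi^h$ are deterministic data with limit $\pi_0$. The case already proved now gives~\eqref{local}.
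\end{proof}

\section{Proofs of the criteria for minimality}\label{sec:min}

\begin{proof}[Proof of Proposition~\ref{criteria}]
Let $0\le\rho\le\pi$ solve~\eqref{min}. Put $\theta=\pi-\rho$ and $\Delta_s=\eta\,(K_s[\pi_s]-K_s[\rho_s])\ge0$. Then
\begin{equation}\label{defect}
\theta_t=\int_0^t\Big(\int\delta^+_\bfy\diff\Delta_s-\lambda_s[\pi_s]\theta_s\Big)\diff s .
\end{equation}
We must show that $\theta=0$.

\proofstep{Case (a)}
Since $\lambda[\pi]\le CW$ and $LW\le0$, the hypothesis allows us to integrate~\eqref{defect} against $W$. We have
\[
\int W^\oplus(\bfy)\diff\Delta_s\le\int W^\oplus(\bfx)\diff\Delta_s=\la W,\lambda_s[\pi_s]\pi_s-\lambda_s[\rho_s]\rho_s\ra .
\]
Also $\lambda_s[\pi_s]-\lambda_s[\rho_s]\le CW\la W,\theta_s\ra$, because $\pi$ has bounded energy. Hence
\[
\la W,\theta_t\ra\le\int_0^t\big\la W(\lambda_s[\pi_s]-\lambda_s[\rho_s]),\rho_s\big\ra\diff s\le C\int_0^t\la W^2,\pi_s\ra\la W,\theta_s\ra\diff s,
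\]
and Gr\"onwall's lemma gives $\theta=0$.

\proofstep{Case (b)}
From $\pi^{\otimes\ell}-\rho^{\otimes\ell}\le\sum_i\pi^{\otimes(i-1)}\otimes\theta\otimes\pi^{\otimes(\ell-i)}$ we get $\|\Delta_s\|\le\la\lambda_s[\pi_s],\theta_s\ra$. If each reaction has at most $m$ products, \eqref{defect} gives
\[
\|\theta_t\|\le(m-1)\int_0^t\la\lambda_s[\pi_s],\theta_s\ra\diff s .
\]
This forces $\theta=0$ if $m=1$ or if $\lambda[\pi]$ is bounded.

\proofstep{Case (c)}
We reduce to~(a). The first task is to show that no energy enters from infinity. For a reaction, let $p$ be the largest energy of a reactant and put $r=E^\oplus(\bfx)-p\le(k-1)p$. Let $q$ be the largest energy of a product, with $q=0$ if there is none. Since $E^\oplus(\bfy)\le p+r$,
\[
L(E\wedge n)\le(q\wedge n)-(p\wedge n)+(p+r-q)\le r+(p-q)_+ .
\]
For the same reason, $p^\beta\le q^{\beta-1}(p+r)+|L(E^\beta)|$. When $q<p$, divide this by $p^{\beta-1}$ and use $1-u^{\beta-1}\ge c(1-u)$ on $[0,1]$, with $c=1\wedge(\beta-1)$. This gives $c(p-q)\le r+p^{1-\beta}|L(E^\beta)|$. As $(p-q)_+\le1$ when $p\le1$, we obtain for all $n$
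\[
L(E\wedge n)\le D:=C\big(1+r+(1+p)^{1-\beta}|L(E^\beta)|\big).
\]
The hypotheses give $\int D\,P(t,\bfx,\diff\bfy)\le C(1+r)(1+p)\le C(1+E)^\otimes(\bfx)$. So $D$ is integrable for the flux $Q=\eta\,\cK[\pi]$. Testing~\eqref{eq} with $E\wedge n$ and applying Fatou's lemma yields
\begin{equation}\label{energy}
\la f,\pi_t\ra\le\la f,\pi_0\ra+\int_{(0,t]\times\cJ}Lf\diff Q
\end{equation}
for $f=E$.

Now let $\psi(u)=u(u\wedge n)$. Since $\psi(E)-nE$ is bounded, \eqref{energy} also holds for $f=\psi(E)$. The function $\psi$ is increasing and superadditive, so
\[
Lf\le\psi(p+r)-\psi(p)\le2kr\,(p\wedge n).
\]
Together with $P(t,\bfx)\le C(1+p)$, this gives
\[
\int Lf\,P(t,\bfx,\diff\bfy)\le\int(Lf)_+\,P(t,\bfx,\diff\bfy)\le C\sum_{i\ne j}E(x_j)\,(E+f)(x_i).
\]
As $\eta$ is bounded, $\la f,\pi_t\ra\le\la E^2,\pi_0\ra+C\int_0^t(1+\la f,\pi_s\ra)\diff s$, with $C$ independent of $n$. Apply Gr\"onwall's lemma and let $n\to\infty$ to get $\sup_t\la E^2,\pi_t\ra<\infty$.
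\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The criteria do not involve $\eta$. Whenever one applies, we may therefore optimize~\eqref{local} over $\eta$, and then over $\pi$. The first claim follows from criterion~(a), and case~(3) from~(b). Condition $(\oplus)$ implies the kernel bounds in~(c), which gives case~(2).

In case~(1), criterion~(b) applies if $k=1$. If $k\ge2$ and $I_0(\pi_0)<\infty$, then
\[
\alpha\la(1+E)^k,\pi_0\ra\le H(\pi_0|\nu)+\log\la e^{\alpha(1+E)^k},\nu\ra<\infty,
\]
so criterion~(c) applies.
\end{proof}

\appendix
\section{The entropy formula}\label{sec:app}

As in~\cite{leonard,sun}, we extend a linear functional. Indicator functions then show directly that the extension has a density.

\begin{proof}[Proof of Theorem~\ref{dual}]
Write $\cK=\cK[\pi]$. If $\eta$ satisfies~\eqref{eq}, then~\eqref{weak} and the inequality $\eta u-(e^u-1)\le\phi(\eta)$ give $\Rup(\pi)\le J(\pi,\eta)$.

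Conversely, suppose that $a=\Rup(\pi)<\infty$. If $Lg=0$, then $cA(\pi,g)\le a$ for every real $c$, so $A(\pi,g)=0$. Thus $\Lambda(Lg)=A(\pi,g)$ is a well-defined linear functional. By the Hahn--Banach theorem for a convex majorant, it extends linearly to all bounded measurable $F$ on $[0,T]\times\cJ$, with
\[
\Lambda(F)\le a+\la e^F-1,\cK\ra .
\]
Applying this to $-jF$ with $F\ge0$ and $j\to\infty$ shows that $\Lambda$ is positive. Applying it to $j\mathbf 1_B$ gives $\Lambda(\mathbf 1_B)\le(a+e^j\cK(B))/j$. So $\Lambda(\mathbf 1_B)\to0$ as $\cK(B)\to0$. Hence $\Lambda$ is integration against a finite measure $\eta\,\cK$, and $\eta$ satisfies~\eqref{eq} by~\eqref{weak}.

Finally take $F=\log\eta_n$, where $\eta_n=(\eta\wedge n)\vee n^{-1}$. Since $(\eta-\eta_n)\log\eta_n\ge0$, we get $\la\phi(\eta_n),\cK\ra\le a$. Fatou's lemma gives $J(\pi,\eta)\le a$.
\end{proof}

\end{document}
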